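\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}

\def\eps{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\iO}{\int_{\Omega}}
\newcommand{\toto}{\rightrightarrows}

\begin{document}

\title[Sharp weak differentiability with hysteresis]{The sharp range of weak
differentiability for a parabolic control problem with hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a heat equation whose source is the sum of a control and of a hysteresis
operator acting at each point of the domain. Brokate, Fellner and Lang-Batsching
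obtained Bouligand and Newton differentiability of its control-to-state mapping for
controls in $L^{2+\eps}(0,T;L^\infty(\Omega))$.

We prove both properties from $L^p(0,T;L^q(\Omega))$ into the corresponding space of
maximal regularity, for all $1<p,q<\infty$ and in every dimension. We also determine
the exact gain of spatial integrability in the remainder, and we treat boundary
controls and Preisach operators. The range of exponents is optimal. For $p=1$ and the
play operator, the mapping is not Bouligand differentiable and has no Newton derivative
at all. For $q=1$ and dimension at least two, the state equation need not have a
solution.
\end{abstract}

\maketitle

\section{Introduction and Problem formulation}

This article determines the Lebesgue spaces of controls on which the solution of a heat
equation with hysteresis is a Bouligand or Newton differentiable function of the control.

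Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain with boundary $\Gamma$, and
$\Omega_T=\Omega\times(0,T)$, $\Gamma_T=\Gamma\times(0,T)$. The state $y$ and the control
$u$ are related by
\begin{subequations}\label{Problem}
\begin{alignat}{2}
y_t-\Delta y &= u+\cW[y],&\qquad& \text{in}\quad\Omega_T,\\
\mathcal{B}[y]&=0,&\qquad& \text{on}\quad\Gamma_T,\\
y(\cdot,0)&=y_0,&\qquad& \text{on}\quad\Omega,
\end{alignat}
\end{subequations}
where $\mathcal{B}$ stands for mixed Dirichlet--Neumann conditions and
\[
\cW[y](x,t)=\cV[y(x,\cdot)](t).
\]
The scalar operator $\cV:C[0,T]\to C[0,T]$ is always supposed to satisfy, for some $L>0$,
\begin{equation}\label{lip}
|\cV[v](t)-\cV[\tilde v](t)|\le L\max_{0\le\sigma\le t}|v(\sigma)-\tilde v(\sigma)|
\end{equation}
for all $v,\tilde v\in C[0,T]$ and $t\in[0,T]$. The model case is the play operator, see
\cite{BS,Vis}.

We write $y=Su$. The natural approximation of the increment $S(u+h)-Su$ is the solution
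$d$ of the \textbf{first order problem}
\begin{equation}\label{first}
d_t-\Delta d=h+\cN[d],\qquad \mathcal{B}[d]=0,\qquad d(\cdot,0)=0.
\end{equation}
Here $\cN$ is the directional derivative of $\cW$ at $Su$ in the Bouligand case, and a
generalised linear derivative of $\cW$ at $S(u+h)$ in the Newton case.
\medskip

Directional derivatives of scalar hysteresis operators were obtained by Brokate and
Krej\v{c}\'{\i} \cite{BK}. Brokate \cite{B} proved Bouligand and Newton differentiability
of the play. On this basis Brokate, Fellner and Lang-Batsching \cite{BFL} obtained, on
$C^{1,1}$ domains and for small $\eps>0$, Bouligand and Newton differentiability of
\begin{equation}\label{old}
S:L^{2+\eps}(0,T;L^\infty(\Omega))\to H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;V),
\end{equation}
where $V\subset H^1(\Omega)$ incorporates the Dirichlet condition. To our knowledge this
is the strongest result available for \eqref{Problem}. Related results are the Hadamard
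differentiability of reaction-diffusion systems coupled to a scalar stop \cite{Mu}, and the
differentiability theorems for obstacle problems in \cite{CW,BC}. Newton methods for
discretised equations with hysteresis are studied in \cite{XC}.
\medskip

Let $A_q$ be the realisation of $-\Delta$ in $L^q(\Omega)$ under the boundary conditions, and
put
\[
X_{p,q}=L^p(0,T;L^q(\Omega)),\qquad
Y_{p,q}=W^{1,p}(0,T;L^q(\Omega))\cap L^p(0,T;D(A_q)).
\]
Our main result reads as follows. The precise statements are Theorems \ref{main} and
\ref{sharp}. Their hypotheses on $\cV$ are implied by those of \cite{BFL}.
\medskip

\noindent\textbf{Theorem} (Sharp Bouligand and Newton differentiability).\\
{\itshape Let $1<p,q<\infty$, and let the heat flow of $y_0$ belong to $Y_{p,q}$. Then
\[
S:X_{p,q}\to Y_{p,q}
\]
is Bouligand resp.\ Newton differentiable, with derivative given by \eqref{first}. Moreover,
\[
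\|S(u+h)-Su-d\|_{Y_{s,r}}=o(\|h\|_{X_{p,q}})
\]
whenever $1<s<\infty$, $q\le r<\infty$ and
\begin{equation}\label{cond}
\frac1{\min\{p,r\}}+\frac n2\Bigl(\frac1q-\frac1r\Bigr)<1 .
\end{equation}
For the play operator and $y_0=0$, condition \eqref{cond} is also necessary, and both kinds
of differentiability fail for $p=1$. For $q=1$ and $n\ge2$, the mapping $S$ is not defined
on all of $X_{p,q}$.}
\medskip

We point out three consequences of the theorem and its proof.

-- The choice $p=q=2$ replaces the control space in \eqref{old} by the Hilbert space
$L^2(\Omega_T)$, on which the problem is naturally posed, with no loss in the target space.

-- In the Newton case, $S$ is Fr\'echet differentiable on a dense $G_\delta$ set of controls
(Corollary \ref{generic}).

-- The method covers Neumann boundary controls in $L^2$ (Theorem \ref{rough}). It applies to
Prandtl--Ishlinskii and Preisach operators, for which we give an explicit Newton derivative
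(Lemma \ref{preisach}).
\medskip

The norm of $L^\infty(\Omega)$ enters in \cite{BFL} because the perturbation of the state is
made small at all points $x$ simultaneously. We only need its trajectories to be small and
equicontinuous for most $x$. The remaining points are handled by a gain of integrability for
$x\mapsto\max_t|y(x,t)|$, and \eqref{cond} measures this gain.

Section \ref{sec:S} defines $S$. Section \ref{sec:aux} states the parabolic estimates, whose
proofs are deferred to Section \ref{sec:reg}. Section \ref{sec:first} contains the
assumptions on $\cV$, examples, and the first order problem. Differentiability is proved in
Section \ref{sec:diff}, and optimality in Section \ref{sec:sharp}.

\section{The control-to-state mapping $S$}\label{sec:S}

Let $\Gamma_D\subset\Gamma$ be measurable and $\Gamma_N=\Gamma\setminus\Gamma_D$; either set
may be empty. Let $A$ be the self-adjoint operator in $L^2(\Omega)$ associated with the form
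$\iO\nabla v\cdot\nabla w\,dx$ on
\[
V=\{v\in H^1(\Omega): v=0\text{ a.e. on }\Gamma_D\}.
\]
We write $\|\cdot\|_{p,q}$ for the norm of $X_{p,q}$ and set
\[
(Kg)(t)=\int_0^te^{-(t-\sigma)A}g(\sigma)\,d\sigma .
\]
We use three classical facts.
\begin{enumerate}[leftmargin=12mm]
\item[(H1)] The semigroup $e^{-tA}$ is positive and contractive on $L^q(\Omega)$ for
$1\le q\le\infty$. For $q<\infty$ it is strongly continuous, with generator $-A_q$. For
$1\le q\le r\le\infty$ and $0<t\le T$,
\[
\|e^{-tA}\|_{L^q\to L^r}\le Ct^{-\frac n2(\frac1q-\frac1r)} .
\]
See \cite[Chapters 4 and 6]{Ou}.
\item[(H2)] (Maximal regularity.) For $1<p,q<\infty$, the operator $K$ is an isomorphism of
$X_{p,q}$ onto $\{z\in Y_{p,q}:z(0)=0\}$, with inverse $\partial_t+A_q$. See \cite{La} for
$p=q$, and \cite{Do} for the independence of $p$.
\item[(H3)] (Stein's maximal theorem, \cite[Chapter III]{St}.) For $1<q<\infty$,
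\[
\bigl\|\sup_{t>0}|e^{-tA}f|\,\bigr\|_{L^q}\le C\|f\|_{L^q}.
\]
\end{enumerate}

The natural spaces for $\cW$ are
\[
E_r=L^r(\Omega;C[0,T])\subset C([0,T];L^r(\Omega)),\qquad 1\le r<\infty .
\]
Minkowski's integral inequality gives the continuous embeddings
\begin{equation}\label{emb}
Y_{p,q}\subset W^{1,m}(0,T;L^q(\Omega))\subset L^q(\Omega;W^{1,m}(0,T))\subset E_q,
\qquad m=\min\{p,q\}.
\end{equation}

We always assume that $y_0\in L^{q_0}(\Omega)$ for some $q_0>1$, and we put
$\hat y(t)=e^{-tA}y_0$. Then $\hat y\in E_1$ by Lemma \ref{endpoint} below. Recall that
$\hat y\in Y_{2,2}$ if and only if $y_0\in V$, and that $Y_{2,2}$ embeds into $C([0,T];V)$.
For $u\in L^1(\Omega_T)$, a \emph{solution} of \eqref{Problem} is a function $y\in E_1$ with
\begin{equation}\label{mild}
y=\hat y+Ku+K\cW[y].
\end{equation}
The solutions considered in \cite{BFL} are solutions in this sense. For $L^2$ data,
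well-posedness goes back to \cite[Chapter X]{Vis}.

\begin{thm}\label{well}
Let $u\in L^1(\Omega_T)$. Problem \eqref{Problem} has a solution if and only if $Ku\in E_1$,
and the solution $y=Su$ is then unique. If in addition $Kh\in E_r$ with $1\le r<\infty$, then
\begin{equation}\label{bilip}
C^{-1}\|Kh\|_{E_r}\le\|S(u+h)-Su\|_{E_r}\le C\|Kh\|_{E_r},\qquad C=C(L,T).
\end{equation}
For $1<p,q<\infty$, the mapping $S$ is defined on $X_{1,q}$, and
\begin{equation}\label{Slip}
\|S(u+h)-Su\|_{E_q}\le C\|h\|_{1,q},\qquad
\|S(u+h)-Su\|_{Y_{p,q}}\le C\|h\|_{p,q}.
\end{equation}
If $\hat y\in Y_{p,q}$, then $S$ maps $X_{p,q}$ into $Y_{p,q}$.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{volterra} with $\cN=\cW$ and $r=1$. The increment
$z=S(u+h)-Su$ satisfies
\begin{equation}\label{incr}
z=Kh+K\bigl(\cW[y+z]-\cW[y]\bigr).
\end{equation}
The same lemma with $\cN=\cW[y+\cdot\,]-\cW[y]$ gives \eqref{bilip}. Lemma \ref{endpoint}
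shows that $S$ is defined on $X_{1,q}$ and yields the first estimate in \eqref{Slip}. Since
$\|\cW[y+z]-\cW[y]\|_{\infty,q}\le L\|z\|_{E_q}$, the second follows from \eqref{incr} and
(H2). Finally, if $\hat y\in Y_{p,q}$ and $u\in X_{p,q}$, then $y\in E_q$ by \eqref{emb} and
Lemma \ref{volterra}. Hence $\cW[y]\in X_{p,q}$, and $y\in Y_{p,q}$ by (H2).
\end{proof}

\section{Auxiliary parabolic estimates for maxima in time}\label{sec:aux}

The three lemmas of this section are proved in Section \ref{sec:reg}, from (H1)--(H3) alone.
For a measurable function $g$ on $\Omega_T$ let
\[
g^*(x,t)=\|g(x,\cdot)\|_{L^\infty(0,t)} .
\]
We call $\cN$ a \emph{Volterra map} if it assigns to each $a\in E_1$ a measurable function
$\cN[a]$ on $\Omega_T$, if $\cN[0]$ is bounded, and if for all $a,b\in E_1$
\begin{equation}\label{vmap}
(\cN[a]-\cN[b])^*(x,t)\le L\,(a-b)^*(x,t)\qquad\text{for a.e. $x$ and all $t$.}
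\end{equation}
In particular $\|\cN[a]-\cN[b]\|_{\infty,r}\le L\|a-b\|_{E_r}$. By \eqref{lip}, $\cW$ is a
Volterra map.

\begin{lem}[Volterra perturbations]\label{volterra}
Let $\cN$ be a Volterra map and $1\le r<\infty$. Then $a\mapsto a-K\cN[a]$ is a bijection of
$E_r$ onto itself. This map and its inverse are Lipschitz continuous, with constants
depending only on $L$ and $T$.
\end{lem}

Since $r=1$ is included, a solution $a\in E_1$ of $a=\zeta+K\cN[a]$ lies in $E_r$ as soon as
$\zeta$ does.

\begin{lem}[Sources integrable in time]\label{endpoint}
For $1<q<\infty$, the operators $f\mapsto(e^{-tA}f)_{t\in[0,T]}$ from $L^q(\Omega)$ to $E_q$
and $K:X_{1,q}\to E_q$ are bounded.
\end{lem}

We state the last estimate so that it covers boundary controls as well. Let $U$ be a Banach
space, $1<q<\infty$ and $0\le\gamma<1$. A \emph{control family of type $(q,\gamma)$} consists
of operators $J(t)\in\cL(U;L^q(\Omega))$, $t>0$, such that
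\[
J(t+\sigma)=e^{-\sigma A}J(t)\quad(t,\sigma>0),\qquad
\|J(t)\|\le Ct^{-\gamma}\quad(0<t\le T).
\]
We put $(K_Jh)(t)=\int_0^tJ(t-\sigma)h(\sigma)\,d\sigma$. Three examples will be used.
\begin{enumerate}[leftmargin=12mm]
\item[(J1)] $U=L^q(\Omega)$, $J(t)=e^{-tA}$ and $\gamma=0$. Here $K_J=K$.
\item[(J2)] $U=L^2(\Gamma_N)$, $J(t)$ is the adjoint of $f\mapsto(e^{-tA}f)|_{\Gamma_N}$,
$q=2$ and $\gamma=\frac14$. The bound follows from
$\|v\|_{L^2(\Gamma)}^2\le C\|v\|_{L^2}\|v\|_{H^1}$ and
$\|e^{-tA}f\|_{H^1}\le Ct^{-1/2}\|f\|_{L^2}$. Here $K_Jh$ is the weak solution of the heat
equation with flux $h$ on $\Gamma_N$ and all other data zero.
\item[(J3)] $n=1$, $U=L^1(\Omega)$, $J(t)=e^{-tA}$, any $q\in(1,\infty)$, and
$\gamma=\frac12(1-\frac1q)$. Again $K_J=K$.
\end{enumerate}

\begin{lem}[Higher integrability]\label{higher}
Let $J$ be of type $(q,\gamma)$. Let $1<p<\infty$, $q\le r<\infty$ and
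\begin{equation}\label{condJ}
\frac1{\min\{p,r\}}+\frac n2\Bigl(\frac1q-\frac1r\Bigr)+\gamma<1 .
\end{equation}
Then $K_J$ maps $L^p(0,T;U)$ into $E_r$, and for some $\alpha\in(0,1)$
\[
\Bigl(\iO\|(K_Jh)(x,\cdot)\|_{C^\alpha[0,T]}^r\,dx\Bigr)^{1/r}\le C\|h\|_{L^p(0,T;U)} .
\]
\end{lem}

\section{The first order problem}\label{sec:first}

\subsection*{Bouligand and Newton differentiability}
A map $F:X\to Y$ between normed spaces is \textbf{Bouligand differentiable} if at every $u$
it has directional derivatives $F^{BD}[u;h]$ and
\[
\|F(u+h)-F(u)-F^{BD}[u;h]\|=o(\|h\|)\qquad\text{as }h\to0 .
\]
A map $F^{ND}:X\toto\cL(X;Y)$ with nonempty values is a \textbf{Newton derivative} of $F$ if
at every $u$
\[
\sup_{M\in F^{ND}[u+h]}\|F(u+h)-F(u)-Mh\|=o(\|h\|)\qquad\text{as }h\to0 .
\]

From now on $Z$ denotes one of the spaces $W^{1,m}(0,T)$, $1<m<\infty$, or $C^\alpha[0,T]$,
$0<\alpha<1$. Each of them embeds compactly into $C[0,T]$. For $v\in C[0,T]$ we measure the
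remainder of $\cV$ by
\[
\mu_v^Z(\delta)=\sup\frac{\|\cV[v+\eta]-\cV[v]-\omega\|_{L^1(0,T)}}{\|\eta\|_Z}.
\]
The supremum is taken over $0<\|\eta\|_Z\le\delta$, with $\omega=\cV^{BD}[v;\eta]$ in the
Bouligand case and over all $\omega=M\eta$, $M\in\cV^{ND}[v+\eta]$, in the Newton case.

\begin{ass}[Bouligand case]\label{assB}
For all $v,\eta\in C[0,T]$ and $t\in[0,T]$, the quotient
$(\cV[v+\lambda\eta](t)-\cV[v](t))/\lambda$ has a limit $\cV^{BD}[v;\eta](t)$ as
$\lambda\downarrow0$.
\end{ass}

In this case we put $\cW^{BD}[y;d](x,t)=\cV^{BD}[y(x,\cdot);d(x,\cdot)](t)$ for $y,d\in E_1$.
This is a pointwise limit of measurable functions, and by \eqref{lip} the map
$\cW^{BD}[y;\cdot\,]$ is a Volterra map.

\begin{ass}[Newton case]\label{assN}
There is a map $\cV^{ND}:C[0,T]\toto\cL(C[0,T];L^\infty(0,T))$ with the following properties.
\begin{enumerate}[leftmargin=10mm]
\item[(i)] $\|M\eta\|_{L^\infty(0,t)}\le L\|\eta\|_{L^\infty(0,t)}$ for all $v,\eta,t$ and
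$M\in\cV^{ND}[v]$.
\item[(ii)] $\mu^Z_v(\delta)\to0$ as $\delta\to0$, for all $v\in C[0,T]$ and
$Z=W^{1,m}(0,T)$, $1<m<\infty$.
\item[(iii)] For $y\in E_1$, let $\cW^{ND}[y]$ be the set of families $M^W$ with
$M^W(x)\in\cV^{ND}[y(x,\cdot)]$ for a.e.\ $x$ such that
$(M^Wd)(x,t)=(M^W(x)d(x,\cdot))(t)$ is measurable for all $d\in E_1$. This set is nonempty.
\end{enumerate}
We say that the assumption holds in H\"older form if \textup{(ii)} also holds for
$Z=C^\alpha[0,T]$, $0<\alpha<1$.
\end{ass}

By (i), every $M^W\in\cW^{ND}[y]$ is a linear Volterra map. Assumption \ref{assN} follows
from the Newton hypotheses of \cite{BFL}. Assumption \ref{assB} is only the first half of
their Bouligand hypothesis. No remainder estimate has to be assumed, because directional
derivatives of Lipschitz maps are uniform on compact sets of directions (compare \cite{Sh}).

\begin{lem}\label{auto}
Under Assumption \ref{assB}, $\mu_v^Z(\delta)\to0$ as $\delta\to0$ for every $v$ and every $Z$.
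\end{lem}

\begin{proof}
Let $\lambda_k\downarrow0$ and $\|\eta_k\|_Z=1$. Along a subsequence, $\eta_k\to\eta$ in
$C[0,T]$. The quotient in the definition of $\mu_v^Z$, evaluated at $\lambda_k\eta_k$, is at
most
\[
2LT\|\eta_k-\eta\|_\infty+
\Bigl\|\frac{\cV[v+\lambda_k\eta]-\cV[v]}{\lambda_k}-\cV^{BD}[v;\eta]\Bigr\|_{L^1(0,T)} .
\]
This tends to zero by dominated convergence.
\end{proof}

\subsection*{The play and Preisach operators}
For $\rho>0$, the play $w=\cP_\rho[v]$ with zero initial memory is the continuous function
characterised by the following properties, see \cite{BS,Vis}:
\begin{itemize}[leftmargin=8mm]
\item $|v-w|\le\rho$, and $w(0)$ is the point of $[v(0)-\rho,v(0)+\rho]$ nearest to $0$;
\item $w$ is nondecreasing on every interval where $v-w>-\rho$, and nonincreasing on every
interval where $v-w<\rho$.
\end{itemize}
It satisfies \eqref{lip} with $L=1$, and $\cP_\rho[v]=\rho\,\cP_1[v/\rho]$. Call $\sigma$ a
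\emph{contact time} if $|v(\sigma)-w(\sigma)|=\rho$. Let $\theta_v^\rho(t)$ be the last contact
time in $[0,t]$, and put
\begin{equation}\label{Mplay}
(M^\rho_v\eta)(t)=\eta(\theta^\rho_v(t)).
\end{equation}
If $[0,t]$ contains no contact time, put $\theta_v^\rho(t)=-1$ and $(M_v^\rho\eta)(t)=0$.
Last contact times are familiar from the differentiation of reflected diffusions \cite{DZ}.

Consider now the Preisach operator
\begin{equation}\label{Pre}
\cV[v](t)=c\,v(t)+\int_{(0,\infty)}g\bigl(\rho,\cP_\rho[v](t)\bigr)\,d\nu(\rho).
\end{equation}
Here $c\in\R$, $\nu$ is a $\sigma$-finite Borel measure, and $g=g(\rho,w)$ is a Borel function
with $g(\rho,0)=0$, $g(\rho,\cdot)\in C^1(\R)$ and
$\int\sup_w|\partial_wg(\rho,w)|\,d\nu(\rho)<\infty$. Then \eqref{lip} holds. The play, the
stop and Prandtl--Ishlinskii operators with integrable weight are special cases.

\begin{lem}\label{preisach}
The operator \eqref{Pre} satisfies Assumption \ref{assB}. It also satisfies Assumption
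\ref{assN} in H\"older form, with the single-valued derivative
\[
\cV^{ND}[v]\eta=c\,\eta+\int_{(0,\infty)}\partial_wg(\rho,\cP_\rho[v])\,M_v^\rho\eta\,d\nu(\rho).
\]
\end{lem}

\begin{proof}
We first treat the play. Fix $\rho$, $v$ and $t$, and let $w=\cP_\rho[v]$.

For Assumption \ref{assB} we recall the argument of \cite{BK}. Divide $[0,t]$ into finitely
many intervals $[t_{i-1},t_i]$, on each of which $v-w>-\rho$ or $v-w<\rho$. These inequalities
persist for inputs near $v$. In the first case
$w(t_i)=\max\{w(t_{i-1}),\max_{[t_{i-1},t_i]}v-\rho\}$, and the second case is symmetric. Near
$v$, the value $w(t)$ is thus a finite composition of convex or concave Lipschitz functionals
of the input. It is therefore directionally differentiable.

Next let $\lambda_k\downarrow0$ and $\eta_k\to\eta$ in $C[0,T]$. Put $v_k=v+\lambda_k\eta_k$,
$w_k=\cP_\rho[v_k]$ and $\theta_k=\theta_{v_k}^\rho(t)$. We claim that
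\begin{equation}\label{playrem}
w_k(t)-w(t)-\lambda_k(M^\rho_{v_k}\eta_k)(t)=o(\lambda_k).
\end{equation}
We may pass to subsequences. If $\theta_k=-1$ for all $k$, then $w_k(t)=0$, hence $w(t)=0$,
and the left side vanishes. Otherwise we may assume that $\theta_k\to\theta\in[0,t]$ and, by
symmetry, that $v_k(\theta_k)-w_k(\theta_k)=\rho$. The function $w_k$ is constant on
$[\theta_k,t]$. By uniform convergence $w$ is constant on $[\theta,t]$, and
\[
w_k(t)=v_k(\theta_k)-\rho,\qquad w(t)=v(\theta)-\rho .
\]
There is an interval $I$, which is a neighbourhood of $\theta$ in $[0,t]$, on which $v-w>0$
and $v_k-w_k>0$ for large $k$. Thus $w$ and $w_k$ are nondecreasing on $I$. As
$\theta,\theta_k\in I$, it follows that $w\le w(t)$ and $w_k\le w_k(t)$ on $I$. Consequently
$w(t)\ge v(\theta_k)-\rho$ and $w_k(t)\ge v_k(\theta)-\rho$, which gives
\[
\lambda_k\eta_k(\theta)\le w_k(t)-w(t)\le\lambda_k\eta_k(\theta_k).
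\]
(For the maximum functional, a bound of this kind is used in \cite[Section 3]{B}.) Since
$\eta_k(\theta_k)-\eta_k(\theta)\to0$, \eqref{playrem} follows.

Both properties pass to $g(\rho,\cP_\rho[\,\cdot\,](t))$, because $g(\rho,\cdot)$ is $C^1$ and
$w_k(t)-w(t)=O(\lambda_k)$. Dominated convergence in $\rho$ gives Assumption \ref{assB}.
Dominated convergence in $(\rho,t)$ gives
\[
\|\cV[v_k]-\cV[v]-\lambda_k\cV^{ND}[v_k]\eta_k\|_{L^1(0,T)}=o(\lambda_k).
\]
As in Lemma \ref{auto}, compactness now yields (ii) for every $Z$. Property (i) is clear, with
$L\ge|c|+\int\sup_w|\partial_wg|\,d\nu$. Finally, $\cP_\rho[v](t)$ is continuous in
$(\rho,v,t)$, so $\theta_v^\rho(t)$ is upper semicontinuous. Hence $(M_v^\rho\eta)(t)$ is a
Borel function of $(\rho,v,\eta,t)$. This justifies the integrations above and proves (iii).
\end{proof}

\subsection*{Wellposedness of the first order problem}
We understand \eqref{first} as the equation $d=Kh+K\cN[d]$ in $E_1$.

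\begin{thm}\label{linwell}
Let Assumption \ref{assB} resp.\ \ref{assN} hold, let $y\in E_1$, and let
$\cN=\cW^{BD}[y;\cdot\,]$ resp.\ $\cN\in\cW^{ND}[y]$. For $1<p,q<\infty$ and $h\in X_{p,q}$,
problem \eqref{first} has a unique solution, and
\[
\|d\|_{Y_{p,q}}\le C\|h\|_{p,q}
\]
with $C$ independent of $y$ and $\cN$. The map $h\mapsto d$ is positively homogeneous in the
Bouligand case and linear in the Newton case.
\end{thm}

\begin{proof}
Since $\cN[0]=0$, Lemmas \ref{volterra} and \ref{endpoint} give a unique solution, with
$\|d\|_{E_q}\le C\|h\|_{p,q}$. Hence $\|\cN[d]\|_{p,q}\le C\|h\|_{p,q}$, and (H2) gives the
estimate. The last assertion follows from uniqueness.
\end{proof}

\section{Bouligand and Newton differentiability of $S$}\label{sec:diff}

\begin{thm}\label{main}
Let Assumption \ref{assB} resp.\ \ref{assN} hold, let $1<p,q<\infty$ and $u\in X_{p,q}$. For
$h\in X_{p,q}$, let $d$ solve \eqref{first} with
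\begin{equation}\label{choice}
\cN=\cW^{BD}[Su;\cdot\,]\qquad\text{resp.}\qquad\cN\in\cW^{ND}[S(u+h)].
\end{equation}
If $1<s<\infty$, $q\le r<\infty$ and \eqref{cond} holds, then
\begin{equation}\label{remainder}
\|S(u+h)-Su-d\|_{Y_{s,r}}=o(\|h\|_{p,q})\qquad\text{as }h\to0,
\end{equation}
uniformly with respect to the choice of $\cN$.

In particular, if $\hat y\in Y_{p,q}$, then $S:X_{p,q}\to Y_{p,q}$ is Bouligand resp.\ Newton
differentiable. The Bouligand derivative is $S^{BD}[u;h]=d$. A globally bounded Newton
derivative is
\[
S^{ND}[u]=\{h\mapsto d:\ d=Kh+KM^Wd,\ \ M^W\in\cW^{ND}[Su]\}.
\]
\end{thm}

The next lemma takes the place of the $L^\infty$ estimate in \cite{BFL}. It trades
integrability for smallness, as is customary for semismooth superposition operators \cite{Ul}.

\begin{lem}\label{super}
Let Assumption \ref{assB} resp.\ \ref{assN} hold, and let $Z$ be such that
$\mu_v^Z(\delta)\to0$ for every $v$. Let $y\in E_1$, $1<\bar r<\infty$ and $0<\lambda_k\to0$.
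Suppose that
\begin{equation}\label{tight}
\|z_k\|_{E_{\bar r}}+\iO\|z_k(x,\cdot)\|_Z\,dx\le C\lambda_k .
\end{equation}
Let $\cN_k=\cW^{BD}[y;\cdot\,]$ resp.\ $\cN_k\in\cW^{ND}[y+z_k]$. Then
\[
f_k=\cW[y+z_k]-\cW[y]-\cN_k[z_k]
\]
satisfies $\|f_k\|_{s,r}=o(\lambda_k)$ for all $1\le s<\infty$ and $1\le r<\bar r$.
\end{lem}

\begin{proof}
Put $a_k(x)=\|z_k(x,\cdot)\|_Z/\lambda_k$ and $b_k(x)=\|f_k(x,\cdot)\|_{L^1(0,T)}/\lambda_k$.
Both functions are measurable; for $a_k$, note that $\|\cdot\|_Z$ is lower semicontinuous on
$C[0,T]$. For fixed $R>0$ and a.e.\ $x$,
\[
b_k(x)\mathbf{1}_{\{a_k\le R\}}(x)\le R\,\mu^Z_{y(x,\cdot)}(R\lambda_k)\to0 .
\]
Moreover $|\{a_k>R\}|\le C/R$ by \eqref{tight}. Hence $b_k\to0$ in measure.

Since $f_k^*\le2Lz_k^*$, the sequence $b_k$ is bounded in $L^{\bar r}(\Omega)$, and
$f_k/\lambda_k$ is bounded in $X_{\infty,\bar r}$. By Vitali's theorem $b_k\to0$ in
$L^1(\Omega)$, that is, $f_k/\lambda_k\to0$ in $L^1(\Omega_T)$. Interpolating between
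$L^1(\Omega)$ and $L^{\bar r}(\Omega)$, we see that the functions
$t\mapsto\|f_k(t)\|_{L^r}/\lambda_k$ tend to zero in measure. They are uniformly bounded, so
they tend to zero in $L^s(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h_k\to0$ in $X_{p,q}$, with $\lambda_k=\|h_k\|_{p,q}>0$. Choose any $\cN_k$ according to
\eqref{choice}, and let $d_k$ be the corresponding solution of \eqref{first}. Put $y=Su$ and
$z_k=S(u+h_k)-y$.

Since \eqref{cond} is a strict inequality, it also holds for some $\bar r>r$. Lemma
\ref{higher} for (J1) and \eqref{bilip} give $\|z_k\|_{E_{\bar r}}\le C\lambda_k$. By
\eqref{Slip} and \eqref{emb}, the functions $z_k/\lambda_k$ are bounded in $L^q(\Omega;Z)$ for
$Z=W^{1,\min\{p,q\}}(0,T)$. Thus \eqref{tight} holds. By Lemma \ref{auto} resp.\ Assumption
\ref{assN}(ii), Lemma \ref{super} applies, and
\[
\|f_k\|_{s,r}=o(\lambda_k).
\]
By \eqref{incr} and the definition of $f_k$,
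\[
z_k-K\cN_k[z_k]=Kh_k+Kf_k,\qquad d_k-K\cN_k[d_k]=Kh_k .
\]
Both right-hand sides belong to $E_r$. Lemma \ref{volterra}, \eqref{emb} and (H2) yield
\[
\|z_k-d_k\|_{E_r}\le C\|Kf_k\|_{E_r}\le C\|f_k\|_{s,r}.
\]
Finally,
\begin{equation}\label{diffeq}
z_k-d_k=K\bigl(f_k+\cN_k[z_k]-\cN_k[d_k]\bigr),
\end{equation}
so that (H2) gives
\[
\|z_k-d_k\|_{Y_{s,r}}\le C\bigl(\|f_k\|_{s,r}+\|z_k-d_k\|_{E_r}\bigr)=o(\lambda_k).
\]
As $h_k$ and $\cN_k$ were arbitrary, this proves \eqref{remainder} with the stated uniformity.

For $r=q$, condition \eqref{cond} says $\min\{p,q\}>1$. We may therefore take $(s,r)=(p,q)$.
The remaining assertions follow from Theorems \ref{well} and \ref{linwell}. In the Bouligand
case, positive homogeneity of $h\mapsto d$ shows that $d$ is the directional derivative.
\end{proof}

\begin{rem}\upshape
(a) We expand $\cW$ along the true increment $z$, whereas the proof in \cite{BFL} (arXiv
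version) expands it along $d$. This matters in the Newton case. There $M^W$ is attached to the
point $y+z$, while an expansion along $d$ would call for an element of $\cW^{ND}[y+d]$.

(b) For $p=q=2$, condition \eqref{cond} reads $\frac1r>\frac12-\frac1n$. By (H1), $K$ maps
$X_{s,r}$ boundedly into $L^\infty(\Omega_T)$ if $\frac1s+\frac n{2r}<1$. Hence for $n\le5$ the
remainder is $o(\|h\|_{L^2(\Omega_T)})$ even in $L^\infty(\Omega_T)$.

(c) Only (H1)--(H3) were used. Theorem \ref{main} therefore holds for
$-\operatorname{div}(a(x)\nabla\,\cdot\,)$ with any bounded, measurable, symmetric and uniformly
elliptic matrix $a$.
\end{rem}

We turn to general control families. The state $S_Ju\in E_1$ is defined by \eqref{mild} with
$K_Ju$ in place of $Ku$, and the first order problem becomes $d=K_Jh+K\cN[d]$.

\begin{thm}\label{rough}
Let Assumption \ref{assB} hold, resp.\ Assumption \ref{assN} in H\"older form. Let $J,p,q,r$ be
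as in Lemma \ref{higher}, let $1<s<\infty$, and choose $\cN$ as in \eqref{choice} with $S_J$ in
place of $S$. Then, for every $u\in L^p(0,T;U)$ and uniformly in $\cN$,
\[
\|S_J(u+h)-S_Ju-d\|_{Y_{s,r}}=o(\|h\|_{L^p(0,T;U)}).
\]
If $y_0\in L^r(\Omega)$, then $S_J:L^p(0,T;U)\to E_r$ is Bouligand resp.\ Newton differentiable.
\end{thm}

\begin{proof}
By Lemmas \ref{volterra}--\ref{higher}, $S_J$ and $d$ are well defined,
$\|d\|_{E_r}\le C\|h\|_{L^p(0,T;U)}$, and $S_J$ takes values in $E_r$ if $y_0\in L^r(\Omega)$.
We use the notation of the previous proof, now with $\lambda_k=\|h_k\|_{L^p(0,T;U)}$. As
before, $\|z_k\|_{E_{\bar r}}\le C\lambda_k$ for some $\bar r>r$. In
\[
z_k=K_Jh_k+K\bigl(\cW[y+z_k]-\cW[y]\bigr)
\]
the first term is estimated by Lemma \ref{higher}. The second is $O(\lambda_k)$ in $Y_{q,q}$,
hence in $L^q(\Omega;W^{1,q}(0,T))$. Thus \eqref{tight} holds with $Z=C^\alpha[0,T]$ for small
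$\alpha>0$, and Lemma \ref{super} applies. The rest of the previous proof is unchanged, with
$K_Jh_k$ in place of $Kh_k$.
\end{proof}

For Neumann controls (J2), the choice $r=2$ is admissible whenever $p>\frac43$. In particular,
controls in $L^2(\Gamma_N\times(0,T))$ are covered in every dimension.

\begin{cor}\label{generic}
Let Assumption \ref{assN} hold, let $1<p,q<\infty$ and $\hat y\in Y_{p,q}$. Then
$S:X_{p,q}\to Y_{p,q}$ is Fr\'echet differentiable at each point $u$ of a dense $G_\delta$ set,
and there $S^{ND}[u]=\{S'(u)\}$.
\end{cor}

\begin{proof}
We use a category argument of a standard type. Let $X$ be a Banach space, and let $F:X\to Y$ be
continuous with a Newton derivative $F^{ND}$. Let $C_{\eps,k}$ be the set of all $u\in X$ such
that
\begin{equation}\label{baire}
\|F(\bar u)-F(u)-M(\bar u-u)\|\le\eps\|\bar u-u\|
\end{equation}
whenever $\|\bar u-u\|<1/k$ and $M\in F^{ND}[\bar u]$. These sets are closed, and
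$\bigcup_kC_{\eps,k}=X$ for each $\eps>0$. By Baire's theorem,
$\bigcap_j\bigcup_k\operatorname{int}C_{1/j,k}$ is a dense $G_\delta$ set. Let $\bar u$ belong
to it and let $M\in F^{ND}[\bar u]$. For every $j$, \eqref{baire} holds with $\eps=1/j$ for all
$u$ near $\bar u$. Hence $M$ is the Fr\'echet derivative of $F$ at $\bar u$.
\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

\begin{thm}\label{sharp}
In \textup{(a)} and \textup{(b)}, let $\cV=\cP_1$ and $y_0=0$.
\begin{enumerate}[leftmargin=10mm]
\item[(a)] Let $1<p,q,s<\infty$ and $q\le r<\infty$. If \eqref{cond} fails, then
\eqref{remainder} fails at $u=0$, both in the Bouligand case and in the Newton case with the
derivative \eqref{Mplay}.
\item[(b)] The Lipschitz map $S:L^1(0,T;L^\infty(\Omega))\to L^1(\Omega_T)$ is not Bouligand
differentiable, and it has no Newton derivative.
\item[(c)] If $n\ge2$, there is $u\in C([0,T];L^1(\Omega))$ for which \eqref{Problem} has no
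solution, whatever $\cV$ and $y_0$ are.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \textup{(a)}]
Let $\chi\in C_c^\infty((0,1)^n)$ satisfy $0\le\chi\le1$ and $\chi=1$ on some ball. Let $\psi$
be the hat function with support $[0,1]$ and height $2$. For small $\eps>0$ take $\ell$ disjoint
cubes $x_j+\eps(0,1)^n\subset\Omega$, where $\ell\eps^2\le T/2$. Put
\[
z(x,t)=\sum_{j=0}^{\ell-1}\chi\Bigl(\frac{x-x_j}\eps\Bigr)\psi\Bigl(\frac t{\eps^2}-j\Bigr),
\qquad h=z_t-\Delta z-\cW[z].
\]
Then $S0=0$ and $Sh=z$. At any time at most one term of the sum is nonzero. Moreover
$|\cW[z]|\le2$, and $\cW[z]$ vanishes outside the cubes. Therefore
\begin{equation}\label{hbound}
\|h\|_{p,q}\le C\eps^{\frac nq-2}(\ell\eps^2)^{\frac1p}+C(\ell\eps^n)^{\frac1q}.
\end{equation}

Let $\chi((x-x_j)/\eps)=1$ and $t>T/2$. The input $z(x,\cdot)$ has risen to $2$ and returned to
$0$. So $\cW[z](x,t)=1$, and $t$ is a contact time. In the Newton case this gives
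$\cN[z](x,t)=z(x,t)=0$. In the Bouligand case $\cN=0$, because $\cP_1$ vanishes near $0$. In
both cases $f=\cW[z]-\cN[z]$ equals $1$ at $(x,t)$. By \eqref{diffeq},
\[
f=(\partial_t+A_r)(z-d)-(\cN[z]-\cN[d]).
\]
Together with \eqref{emb}, this shows that
\[
\|z-d\|_{Y_{s,r}}\ge c\|f\|_{s,r}\ge c'(\ell\eps^n)^{\frac1r}.
\]
It remains to choose $\ell$ so that $\ell\eps^n\to0$ and the right side of \eqref{hbound} is at
most $C(\ell\eps^n)^{1/r}$. For its second term this bound follows from $q\le r$.

If $p\le r$, the failure of \eqref{cond} means $\frac nq-2+\frac2p\ge\frac nr$, and we take
$\ell=1$. If $r<p$, it means $\frac nq-2\ge\frac{n-2}r$. This forces $n\ge3$, since for $n\le2$
the left side of \eqref{cond} is at most $1/q$. We then take $\ell=\lfloor T/(2\eps^2)\rfloor$.
The cubes fit into $\Omega$ for small $\eps$, as $\ell\eps^n$ is of order $\eps^{n-2}$. In both
cases the required bound holds.
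\end{proof}

The perturbation in the next proof is modelled on Brokate's example for the maximum functional
on $W^{1,1}$ \cite[Section 3]{B}. That example rules out one particular Newton derivative. We
rule out all of them by means of the sets $C_{\eps,k}$.

\begin{proof}[Proof of \textup{(b)}]
Let $H=\{v\in W^{1,1}(0,T):v(0)=0\}$, with norm $\|v'\|_{L^1}$. Fix
$\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$ and $\phi=1$ on a ball $\Omega_0$. The map
\[
\Phi:H\to X_{1,\infty},\qquad\Phi(v)=\phi v'-v\Delta\phi-\cW[\phi v],
\]
is Lipschitz continuous, and $S\Phi(v)=\phi v$. Let $O$ be the nonempty open set of all
$v\in H$ with
\[
\max_{\sigma\le t\le T}\bigl(v(\sigma)-v(t)\bigr)<1,\qquad
\max_{[0,T/2]}v>\max\Bigl\{1,\max_{[T/2,T]}v\Bigr\}.
\]
For $v\in O$, the characterisation of the play gives
\begin{equation}\label{convex}
\cW[\phi v](x,t)=\Bigl(\phi(x)\max_{[0,t]}v-1\Bigr)^+ .
\end{equation}
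The right side is convex in $v$.

Fix $v\in O$ and let $b=\max v$. For small $\lambda>0$ choose $t_\lambda\in(0,T/2)$ with
$v(t_\lambda)=b-\lambda$. Let $\eta$ be a hat function with peak $\eta(t_\lambda)=\lambda$,
supported in $(0,T/2)\cap\{v<b-\frac34\lambda\}$. Then $\|\eta\|_H=2\lambda$, so $v+\eta$ and
$v+2\eta$ belong to $O$ for small $\lambda$. Moreover,
\begin{equation}\label{maxima}
\max(v+\eta)\le b+\tfrac14\lambda,\qquad\max(v+2\eta)\ge b+\lambda .
\end{equation}
Put $u_1=\Phi(v)$, $u_2=\Phi(v+2\eta)$ and $\bar u=\frac12(u_1+u_2)$. Then
$\Phi(v+\eta)=\bar u+D$, where
\[
D=\tfrac12\bigl(\cW[\phi v]+\cW[\phi(v+2\eta)]\bigr)-\cW[\phi(v+\eta)].
\]
By \eqref{convex} and \eqref{lip} we have $0\le D\le\lambda$. By \eqref{maxima},
$D\ge\lambda/4$ on $\Omega_0\times(T/2,T)$. As $K$ is positive and injective,
$\|KD\|_{E_2}\ge c\lambda$.

Consider the midpoint defect
\[
\zeta=\tfrac12(Su_1+Su_2)-S\bar u=S(\bar u+D)-S\bar u .
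\]
Theorem \ref{well} gives $\|\zeta\|_{E_2}\ge c\lambda$ and
$\|\zeta_t\|_{2,2}+\|\zeta\|_{3,3}\le C\lambda$. Since $\zeta(\cdot,0)=0$, the Cauchy--Schwarz
inequality gives
\[
\|\zeta\|_{E_2}^2\le2\|\zeta\|_{2,2}\|\zeta_t\|_{2,2},\qquad
\|\zeta\|_{2,2}^4\le\|\zeta\|_{1,1}\|\zeta\|_{3,3}^3 .
\]
Hence $\|\zeta\|_{1,1}\ge c\lambda$. Also $0<\|u_2-u_1\|_{1,\infty}\le C\lambda$. We obtain
\begin{equation}\label{defect}
\|\zeta\|_{1,1}\ge c_0\|u_2-u_1\|_{1,\infty}>0,
\end{equation}
with $c_0>0$ independent of $v$ and $\lambda$.

If $S$ were Bouligand differentiable at $u_1$, positive homogeneity of the derivative would give
$\|\zeta\|_{1,1}=o(\|u_2-u_1\|_{1,\infty})$ as $\lambda\to0$. This contradicts \eqref{defect}.

Suppose that $S$ has a Newton derivative, and form the sets $C_{c_0,k}$ as in \eqref{baire}.
The closed sets $\Phi^{-1}(C_{c_0,k})$ cover $H$. By Baire's theorem one of them contains a
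nonempty open subset of $O$. Take $v$ in this subset and $\lambda$ small. Then
$u_1,u_2\in C_{c_0,k}$ and $\|\bar u-u_i\|_{1,\infty}<1/k$. Apply \eqref{baire} to $u=u_1$ and
to $u=u_2$ with the same $M$, and average. The linear terms cancel, and we get
$\|\zeta\|_{1,1}\le\frac12c_0\|u_2-u_1\|_{1,\infty}$. This contradicts \eqref{defect} again.
\end{proof}

For (c) we move a singular source along a space-filling curve. For moving singularities of the
heat equation in general, see \cite{TY}.

\begin{proof}[Proof of \textup{(c)}]
Write $x=(x',x'')\in\R^2\times\R^{n-2}$; for $n=2$ the second variable is absent. Fix a closed
cube $Q=Q'\times Q''\subset\Omega$ and $0<a<\min\{1,\operatorname{dist}(Q,\Gamma)\}$. Hilbert's
curve provides a surjection $\xi:[0,T]\to Q'$ with $|\xi(t)-\xi(\sigma)|\le C|t-\sigma|^{1/2}$.
Let $\psi(x')=|x'|^{-2}(\log|x'|)^{-2}$ for $0<|x'|<a$, and $\psi=0$ elsewhere. Then
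\[
\int_{|x'|<\delta}\psi\,dx'=\frac{2\pi}{|\log\delta|}\qquad(0<\delta\le a).
\]
The function $u(x,t)=\psi(x'-\xi(t))\mathbf{1}_{Q''}(x'')$ belongs to $C([0,T];L^1(\Omega))$.
Extend it by zero to $\R^{n+1}$, and let $\tilde z$ be its convolution with the fundamental
solution of the heat equation.

Let $0<t\le T$ and $x=(\xi(t),x'')\in Q$. For small $\sigma>0$, the function $u(\cdot,t-\sigma)$
has mass at least $c\sigma^{(n-2)/2}/|\log\sigma|$ within distance $C\sqrt\sigma$ of $x$. At such
distances the heat kernel at time $\sigma$ is at least $c\sigma^{-n/2}$. Thus, for some
$\sigma_0>0$,
\[
\tilde z(x,t)\ge c\int_0^{\sigma_0}\frac{d\sigma}{\sigma|\log\sigma|}=\infty .
\]
By Fatou's lemma $\tilde z$ is lower semicontinuous. Hence $\tilde z(x,\cdot)$ is essentially
unbounded on $(0,T)$ for every $x\in Q$ with $x'\ne\xi(0)$.

Define $Ku$ by its formula for all $t>0$, and by zero for $t\le0$. Then $Ku-\tilde z$ is a
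distributional solution of the homogeneous heat equation in $\Omega\times\R$. It is therefore
smooth, and bounded on $Q\times[0,T]$. Thus $Ku\notin E_1$, and by Theorem \ref{well} there is no
solution.
\end{proof}

\begin{cor}
Let $\cV=\cP_1$, $y_0=0$ and $1\le p,q\le\infty$. The following are equivalent.
\begin{enumerate}[leftmargin=10mm]
\item[(i)] $S:X_{p,q}\to L^1(\Omega_T)$ is everywhere defined and Bouligand differentiable.
\item[(ii)] $S:X_{p,q}\to L^1(\Omega_T)$ is everywhere defined and has a Newton derivative.
\item[(iii)] $p>1$, and either $q>1$ or $n=1$.
\end{enumerate}
\end{cor}

\begin{proof}
Properties (i) and (ii) are inherited by continuously embedded spaces of controls. So each of
them implies (iii), by Theorem \ref{sharp}(b),(c). For the converse we may assume $p,q<\infty$,
and Lemma \ref{preisach} provides the assumptions on $\cV$. If $q>1$, apply Theorem \ref{main}.
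If $q=n=1$, apply Theorem \ref{rough} with $r=p$ to the family (J3) of type
$(p,\frac12(1-\frac1p))$. Condition \eqref{condJ} holds because $\frac1p+\frac12(1-\frac1p)<1$.
\end{proof}

\section{Proofs of the regularity estimates}\label{sec:reg}

\begin{proof}[Proof of Lemma \ref{volterra}]
For measurable $g$ put
\[
[g]_r=\sup_{0<t\le T}e^{-2Lt}\|g^*(\cdot,t)\|_{L^r(\Omega)} .
\]
On $E_r$ we have $e^{-2LT}\|g\|_{E_r}\le[g]_r\le\|g\|_{E_r}$. We claim that $[g]_r<\infty$
implies
\begin{equation}\label{contr}
Kg\in E_r,\qquad[Kg]_r\le\frac1{2L}[g]_r .
\end{equation}
Let first $g$ be bounded. Then $Kg\in E_r$ by (H2) and \eqref{emb}. We have $|g|\le g^*$ a.e.,
and $g^*$ is nondecreasing in time. For $\tau\le t$, positivity of the semigroup gives
\[
|(Kg)(\tau)|\le\int_0^\tau e^{-\sigma A}|g(\tau-\sigma)|\,d\sigma
\le\int_0^te^{-\sigma A}g^*(t-\sigma)\,d\sigma\qquad\text{a.e. in }\Omega .
\]
The right side does not depend on $\tau$. Taking the supremum over rational $\tau\le t$ and using
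contractivity, we find
\[
\|(Kg)^*(\cdot,t)\|_{L^r}\le\int_0^t\|g^*(\cdot,\sigma)\|_{L^r}\,d\sigma
\le\frac{e^{2Lt}}{2L}[g]_r .
\]
This is \eqref{contr}. For general $g$, the bounded functions
$g_k=g\,\mathbf{1}_{\{g^*(\cdot,T)\le k\}}$ satisfy $[g-g_k]_r\to0$. So $Kg_k$ is a Cauchy
sequence in $E_r$, its limit is $Kg$, and \eqref{contr} follows.

By \eqref{vmap} and \eqref{contr}, $K\cN$ maps $E_r$ into itself and has Lipschitz constant
$\frac12$ with respect to $[\,\cdot\,]_r$. The contraction principle completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{endpoint}]
If $f\in D(A_q)$, then $t\mapsto e^{-tA}f$ belongs to $Y_{q,q}\subset E_q$. By (H3), its norm in
$E_q$ is at most $C\|f\|_{L^q}$. The first assertion follows by density.

Let $h$ be a step function with values in $L^q(\Omega)$. Then $Kh\in Y_{q,q}\subset E_q$, and
for every $t\le T$
\[
|(Kh)(t)|\le\int_0^T\sup_{\tau>0}|e^{-\tau A}h(\sigma)|\,d\sigma\qquad\text{a.e. in }\Omega .
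\]
Minkowski's inequality and (H3) give $\|Kh\|_{E_q}\le C\|h\|_{1,q}$. We conclude again by
density.
\end{proof}

\begin{proof}[Proof of Lemma \ref{higher}]
Put $m=\min\{p,r\}$ and $\beta=\gamma+\frac n2(\frac1q-\frac1r)$. By \eqref{condJ} we can choose
$0<\alpha<1-\frac1m-\beta$.

For $\eta\in W^{1,m}(0,T)$ and $0<\delta\le T$, averaging over intervals of length $\delta$ gives
\[
\|\eta\|_\infty\le\delta^{-\frac1m}\|\eta\|_{L^m}+\delta^{1-\frac1m}\|\eta'\|_{L^m}.
\]
We use this for increments of $\eta$ over distances at least $\delta$, and H\"older's inequality
for shorter distances. The result is
\begin{equation}\label{oned}
\|\eta\|_{C^\alpha[0,T]}\le C\delta^{1-\frac1m-\alpha}
\bigl(\delta^{-1}\|\eta\|_{L^m}+\|\eta'\|_{L^m}\bigr).
\end{equation}

Extend all functions by zero to negative times. For $j\ge1$ and $\delta=2^{-j}T$ let
\[
\zeta_j(t)=\int_\delta^{2\delta}J(\sigma)h(t-\sigma)\,d\sigma .
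\]
Since $\gamma<1$, we have $K_Jh=\sum_j\zeta_j$ in $X_{p,q}$. By (H1), the function
$g=J(\delta)h=e^{-\delta A/2}J(\delta/2)h$ satisfies
\[
\|g\|_{m,r}\le C\delta^{-\beta}\|h\|_{L^p(0,T;U)} .
\]
Moreover,
\[
\zeta_j(t)=\int_0^\delta e^{-\sigma A}g(t-\delta-\sigma)\,d\sigma
=(Kg)(t-\delta)-e^{-\delta A}(Kg)(t-2\delta).
\]
The first expression gives $\|\zeta_j\|_{m,r}\le\delta\|g\|_{m,r}$. The second, together with
(H2) and $(Kg)(0)=0$, gives $\|\partial_t\zeta_j\|_{m,r}\le C\|g\|_{m,r}$.

Apply \eqref{oned} to $\zeta_j(x,\cdot)$ and take the norm in $L^r(\Omega)$. Since $m\le r$,
Minkowski's inequality yields
\[
\Bigl(\iO\|\zeta_j(x,\cdot)\|^r_{C^\alpha[0,T]}\,dx\Bigr)^{1/r}
\le C\delta^{1-\frac1m-\alpha}\|g\|_{m,r}
\le C\delta^{1-\frac1m-\alpha-\beta}\|h\|_{L^p(0,T;U)} .
\]
The exponent of $\delta=2^{-j}T$ is positive. Summation over $j$ proves the lemma.
\end{proof}

\end{document}
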